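\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pg}{P_{\mathrm{gen}}}
\newcommand{\Pred}{P_{\mathrm{red}}}
\newcommand{\Pb}{P_{\mathrm{bad}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\title{Generation of finite classical groups by pairs of stingray elements: optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

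\begin{document}
\maketitle

\begin{abstract}
A stingray element of degree $e$ acts irreducibly on an $e$-space and fixes a complement pointwise.
We prove that random conjugates of any two stingray elements of degree $n\ge2$ in a finite
$2n$-dimensional classical group form a generating pair with probability at least $9/140$, and that
equality holds only in $\SL_4(2)$. (In symplectic groups of even characteristic the target is an
orthogonal subgroup.) This determines the best constant in a theorem of Praeger, Seress and
Yal\c{c}\i nkaya, and removes its hypotheses on the field and on primitive prime divisors. For arbitrary
complementary degrees, in every dimension $d\ge5$, we bound the probability of generating an
irreducible subgroup that is too small, with an exponent that is attained in each family of groups.
Consequently the bound $9/140$ holds for unequal degrees in all but finitely many groups. It fails in
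$\Omega_6^+(2)$.
\end{abstract}

\section{Introduction}

Recognition algorithms for classical groups, such as that of \cite{DLLO}, build classical subgroups
from pairs of elements with large fixed point spaces. We study how often this succeeds. Let $q$ be a power
of a prime $p$ and let $G=X_d(q)$, where $X\in\{\SL,\SU,\Sp,\SO^\eps\}$ and $d\ge4$. In the orthogonal
case we take $d$ even, $d\ge6$ and $\eps=\pm$. The natural module is $V=\F^d$, where $\F$ has order $Q=q^2$ if
$X=\SU$, and $Q=q$ otherwise.

\begin{definition}
An element $t\in G$ is a \emph{stingray element of degree} $e\ge2$ if its fixed point space has
dimension $d-e$ and its characteristic polynomial is $(x-1)^{d-e}f(x)$ with $f$ irreducible over $\F$.

A pair of elements of $G$ is \emph{generating} if the subgroup it generates contains $\Omega$. Here
$\Omega=\Omega_d^\eps(q)$ if $X=\SO^\eps$; $\Omega$ may be any of the natural subgroups $\Omega^\pm_d(q)$
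if $X=\Sp$ and $q$ is even; and $\Omega=G$ otherwise.
\end{definition}

Throughout, $\cT_1,\cT_2$ are conjugacy classes of stingray elements of $G$, with polynomials $f_1,f_2$ and
degrees $e_1\ge e_2\ge2$, where $e_1+e_2=d$. The pair $(t_1,t_2)$ is uniformly distributed in
$\cT_1\times\cT_2$, we put $H=\langle t_1,t_2\rangle$, and $\Pg$ is the probability that the pair is generating.
A stingray element of degree $e$ is \emph{ppd} if its order is divisible by a primitive prime divisor of
$Q^e-1$, that is, a prime modulo which $Q$ has order $e$.

Praeger, Seress and Yal\c{c}\i nkaya \cite[Theorem 2]{PSY} considered the case where $\cT_1=\cT_2$ consists
of `good elements', which are essentially the ppd stingray elements of degree $d/2$. With a restriction on the
smallest fields, they bounded $\Pg$ below by an unspecified constant $c>0$. The strongest later result is due to
Glasby, Niemeyer and Praeger \cite[Theorem 1.3]{GNP}, who give explicit bounds for any two classes of ppd
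stingray elements of complementary degrees, provided that $d>8$. Our first theorem finds the best value of $c$,
in all dimensions and with no hypothesis on element orders.

\begin{theorem}\label{t:const}
If $e_1=e_2=n\ge2$, then $\Pg\ge 9/140$, with equality if and only if $G=\SL_4(2)$.
\end{theorem}

As in \cite{PSY}, there are two ways to fail. Call a pair \emph{bad} if $H$ is irreducible but the pair is not
generating.

\begin{problem}
Estimate the probability $\Pred$ that $H$ is reducible, and the probability $\Pb=1-\Pg-\Pred$ that the pair is bad.
\end{problem}

The quantity $\Pred$ depends only on a configuration of subspaces and is well understood: see \cite{GNPk} for
$X=\SL$, and \cite{GIM,DV} for the other types. For $\Pb$, define
\[
\kappa=\begin{cases}2e_1e_2-d+1&\text{if }X=\SL,\SU\\ e_1e_2-d/2&\text{if }X=\Sp,\SO^\eps,\end{cases}
\qquad
\gamma=\begin{cases}\kappa/2&\text{if }X=\SL\\ 2\kappa/3&\text{if }X=\SU\\
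\min\{2\kappa/3,\,e_1e_2/2\}&\text{if }X=\Sp,\SO^\eps.\end{cases}
\]

\begin{theorem}\label{t:error}
There is an absolute constant $C$ such that $\Pb\le Cq^{-\gamma}$ whenever $d\ge5$. For fixed $X,e_1,e_2$, the
exponent $\gamma$ cannot be increased in any of the following cases:
\begin{itemize}
\item[(a)] $X=\SL$ and $e_1e_2$ is odd;
\item[(b)] $X\ne\SL$, $\gamma=2\kappa/3$ and $3\nmid e_1e_2$;
\item[(c)] $X=\Sp$ or $\SO^\eps$, $\gamma=e_1e_2/2$, and $4$ divides $e_1$ and $e_2$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:finite}
For all but finitely many groups $G$, we have $\Pg\ge9/140$ for all $\cT_1,\cT_2$.
\end{corollary}

\begin{remark}
(a) Every good element of \cite{PSY} is a stingray element of degree $n$, except when $(n,q)=(2,3)$. In that case
it is an involution, and two conjugates never generate $G$. The stingray elements of $\SL_4(2)$ of degree $2$
are good, so $9/140$ is also optimal in the setting of \cite{PSY}.

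(b) For ppd elements with $n\ge5$, the inequality in Theorem~\ref{t:const} can be deduced from \cite{GNP,GIM}.
The new parts are the dimensions $4,6,8$, the elements that are not ppd, and the extremal case.

(c) The error term in \cite[Theorem 1.3]{GNP} is an explicit multiple of $q^{-d+3}$. We always have $\gamma>d-3$,
and $\gamma$ grows like $e_1e_2$. For $e_1=e_2=n$ our exponents are $n^2-n+\frac12$,
$\frac43(n^2-n)+\frac23$ and $n^2/2$, against $n^2-n-2$, $\frac43(n^2-n)-2$ and $n^2/2$ in \cite[Theorem 6]{PSY}.

(d) Exceptions to Corollary~\ref{c:finite} exist. In $\Omega_6^+(2)\cong A_8$, the $5$-cycles and $3$-cycles are
stingray elements of degrees $4$ and $2$. Such a pair is never transitive on eight points, so $\Pg=0$. We do not
determine all the exceptions, nor a value for $C$.
\end{remark}

\subsection{Proof strategy}

We follow \cite{PSY,GNP} in using Aschbacher's theorem \cite{Asch}, with the classes $\bC_1,\dots,\bC_8$ and
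$\bC_9=\mathcal S$ described in \cite{KL}. There are two differences. First, primitive prime divisors are largely
replaced by the following consequence of $d-e_i\ge2$:
\begin{equation}\label{e:rep}
\text{$1$ is the unique repeated eigenvalue of $t_i$.}
\end{equation}
Second, we count \emph{pair-classes}, the classes of $\cT_1\times\cT_2$ under simultaneous conjugacy in $\GL(V)$.
All absolutely irreducible pair-classes turn out to be equally likely.

Suppose that a pair is bad and absolutely irreducible. If $X=\Sp$ and $q$ is even, then $H$ lies in a
subgroup $\Omega^\pm_d(q)$ (Lemma~\ref{l:glue}), and we take this subgroup as $\Omega$. Leaving aside $\Sp_4(q)$
with $q$ even, which we treat directly, $\Omega$ is quasisimple. So $H$ lies in a maximal subgroup $M$ of
$H\Omega$, not containing $\Omega$, in one of the classes $\bC_2,\dots,\bC_9$. Let $m_i$ be the number of
absolutely irreducible pair-classes for which $M$ can be chosen in $\bC_i$. We write $\ov M$ for $M$ modulo scalars.

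Sections~\ref{s:pre} and~\ref{s:sting} reduce the estimation of $\Pb$ to that of the $m_i$, and
Section~\ref{s:alt} deals with deleted permutation modules. Sections~\ref{s:c1}--\ref{s:c9} treat the Aschbacher
classes, and Section~\ref{s:four} treats dimension four. The theorems are proved in Section~\ref{s:proofs}.
They depend on the classification of finite simple groups through the results quoted in Section~\ref{s:c9}.

\section{Preliminary results}\label{s:pre}

Put $\Theta(k;y)=\prod_{i=1}^k(1-y^{-i})$. Then $0.288<\Theta(k;q)\le1$ and $1\le\Theta(k;-q)\le3/2$, and
\begin{align*}
|\GL_k(q)|&=q^{k^2}\Theta(k;q),&|\Sp_{2k}(q)|&=q^{2k^2+k}\Theta(k;q^2),\\
|\GU_k(q)|&=q^{k^2}\Theta(k;-q),&|\mathrm O^\eps_{2k}(q)|&=2q^{2k^2-k}\Theta(k;q^2)/(1+\eps q^{-k}).
\end{align*}

\begin{lemma}\label{l:ppd}
If $e>2$ is a prime power, then every stingray element $t\in G$ of degree $e$ is ppd.
\end{lemma}

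\begin{proof}
Since $\det t=1$, the order $o(t)$ divides $(Q^e-1)/(Q-1)$. The order of $Q$ modulo $o(t)$ is the prime power $e$,
so $Q$ has order $e$ modulo some prime power $r^j$ dividing $o(t)$. Suppose that its order modulo $r$ is smaller.
Then $e$ is a power of $r$, and so $Q\equiv1\pmod r$. Put $R=Q^{e/r}$. Then $r$ divides $(R^r-1)/(R-1)$ exactly once;
for $r=2$ this holds because $R$ is an odd square. Hence the $r$-part of $(Q^e-1)/(Q-1)$ divides $R-1$.
Thus $r^j$ divides $Q^{e/r}-1$, a contradiction.
\end{proof}

If a primitive prime divisor $r$ of $Q^e-1$ divides $o(t)$, then $r\ge e+1$, and the powers of $t$ of order $r$
are again stingray elements of degree $e$.

\section{Stingray elements in classical groups}\label{s:sting}

Let $I$ be the full isometry group of $V$, with $I=\GL(V)$ if $X=\SL$, and define $I(U)$ similarly for a
subspace $U$. Let $U_i$ be the fixed point space of $t_i$ and let $W_i=(t_i-1)V$. With $\tau_i,D,\zeta$ as in
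Table~\ref{tab:par}, put
\[
N=N_X(q)=\frac{\zeta q^D}{\tau_1\tau_2},\qquad \nu=\frac{|I(U_1)|\,|I(U_2)|}{|I|}.
\]
Note that $N/q^\kappa$ lies between two positive absolute constants.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l|l|l}\hline
$X$&parity of $e_i$&$\tau_i$&$D$&$\zeta$\\ \hline
$\SL$&any&$q^{e_i}-1$&$2e_1e_2$&$q-1$\\
$\SU$&odd&$q^{e_i}+1$&$2e_1e_2$&$q+1$\\
$\Sp$, $\SO^\eps$&even&$q^{e_i/2}+1$&$e_1e_2$&$1$\\ \hline
\end{tabular}
\caption{Parameters of a pair of stingray elements.}\label{tab:par}
\end{table}

\begin{lemma}\label{l:basic}
\begin{itemize}
\item[(i)] The element $t_i$ is semisimple, $V=U_i\oplus W_i$, and each $t_i$-invariant subspace lies in $U_i$ or
contains $W_i$.
\item[(ii)] If $X\ne\SL$ then $U_i=W_i^\perp$, and if $X=\SO^\eps$ then $W_i$ has minus type. The parity of $e_i$
is as in Table~\ref{tab:par}, and the centraliser of $t_i|_{W_i}$ in $I(W_i)$ has order $\tau_i$.
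\item[(iii)] The class $\cT_i$ consists of all stingray elements of $G$ with polynomial $f_i$, and
$|\cT_i|=|I|/(\tau_i|I(U_i)|)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) and (ii) see \cite[Lemmas 3.1 and 3.4]{PSY}; as observed in \cite[Section 2]{GNP}, the proofs use only
irreducibility on $W_i$. For (iii), identify $W_i$ with the field $E_i=\F[x]/(f_i)$, so that $t_i$ is
multiplication by a root $\lambda_i$ of $f_i$. If $X\ne\SL$, let $v\mapsto\bar v$ be the automorphism of $E_i$ of
order $2$, with fixed field $E_i'$. The invariant forms of the relevant kind are $\mathrm{Tr}_{E_i/\F}(cv\bar w)$,
or $\mathrm{Tr}_{E_i'/\F}(cv\bar v)$ in the quadratic case, with $c$ unique up to a factor in $E_i'$. The norm
$E_i\to E_i'$ is onto, so the non-zero ones are equivalent under $E_i^*$. By Witt's theorem, $f_i$ determines the
$I$-class of $t_i$. This is also its $G$-class, because $I=I(U_i)G$.
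\end{proof}

Fix the models $E_1,E_2$, with their forms. A \emph{gluing} is a pair of linear maps $A:E_2\to E_1$ and
$B:E_1\to E_2$, where for $X\ne\SL$ we require $(Bv_1,v_2)=(v_1,Av_2)$ for all $v_i\in E_i$. There are $q^D$
gluings. Each defines two transformations of $E_1\oplus E_2$, which send $v=v_1+v_2$ to
\begin{equation}\label{e:glue}
v+(\lambda_1-1)(v_1+Av_2)\qquad\text{and}\qquad v+(\lambda_2-1)(v_2+Bv_1).
\end{equation}
For $X\ne\SL$ they preserve the form on $E_1\oplus E_2$ that extends the given forms and satisfies
$(v_1,v_2)=(v_1,Av_2)$. The gluing is \emph{admissible} if this space is isometric to $V$. For $X=\SL$ all
gluings are admissible.

Conversely, suppose that $V=W_1\oplus W_2$. A \emph{frame} for $(t_1,t_2)$ is a pair of isometries $E_i\to W_i$
carrying $\lambda_i$ to $t_i$; there are $\tau_1\tau_2$ frames. Given a frame, the projections onto $W_1$ along
$U_1$ and onto $W_2$ along $U_2$ define an admissible gluing, and $t_1,t_2$ are given by \eqref{e:glue}.
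We choose the frame uniformly at random.

\begin{lemma}\label{l:glue}
\begin{itemize}
\item[(i)] Each admissible gluing occurs with probability $\nu$.
\item[(ii)] Each absolutely irreducible pair-class arises from exactly $\tau_1\tau_2/\zeta$ gluings. Hence it has
probability $q^D\nu/N$, and there are at most $N$ such pair-classes.
\item[(iii)] The number $q^D\nu$ lies between two positive absolute constants. It is at most $4$ if $e_2\ge3$, and at
least $\Theta(e_2;q)$ if $X=\SL$.
\item[(iv)] If $X=\Sp$, $q$ is even and $V=W_1\oplus W_2$, then $H$ lies in a subgroup $\Omega_d^\pm(q)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The framed pairs with a given gluing correspond to the $|I|$ isometries $E_1\oplus E_2\to V$. So the
probability is $|I|/(\tau_1\tau_2|\cT_1||\cT_2|)=\nu$.

(ii) Let $\Delta$ be the similarity group of $V$. It preserves each $\cT_i$, by Lemma~\ref{l:basic}(iii). An
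absolutely irreducible group preserves at most one form of the given kind, up to scalars. (In characteristic $2$,
two quadratic forms with the same polarisation differ by the square of a linear form.) So the pair-class is a
$\Delta$-orbit, and by Schur's lemma its size is $|\Delta/\F^*|=|I|/\zeta$. Each of its members has $\tau_1\tau_2$
frames, and each gluing accounts for $|I|$ framed pairs.

(iii) For $X=\SL,\SU$ we have $q^D\nu=\Theta(e_1;y)\Theta(e_2;y)/\Theta(d;y)$ with $y=q,-q$ respectively.
Put $R=\Theta(e_1/2;q^2)\Theta(e_2/2;q^2)/\Theta(d/2;q^2)\le1$. Then $q^D\nu=R$ for $X=\Sp$, while for $X=\SO^\eps$
\[
q^D\nu=\frac{2R\,(1+\eps q^{-d/2})}{(1-\eps q^{-e_1/2})(1-\eps q^{-e_2/2})},
\]
which is at most $34/9$ when $e_2\ge4$. The assertions follow.

(iv) (Compare \cite[Lemma 3.3]{PSY}.) Give $E_i$ the invariant quadratic form that polarises to its symplectic
form, and glue. The resulting quadratic form is preserved by $t_1$ and $t_2$, which have odd order.
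\end{proof}

Let $b_0q^D$ be the number of admissible gluings for which $H$ is irreducible but not absolutely irreducible.
Lemma~\ref{l:glue} gives our basic estimate
\begin{equation}\label{e:basic}
\Pb\le q^D\nu\, b,\qquad\text{where}\quad b=b_0+\frac1N\sum_{i=2}^9m_i.
\end{equation}

\begin{lemma}\label{l:count}
For $M\le G$, the number of absolutely irreducible pair-classes that meet $M\times M$ is at most
$|M\cap\cT_1||M\cap\cT_2|/|\ov M|$. Each $M\cap\cT_i$ injects into $\ov M$, so this number is at most $|\ov M|$.
\end{lemma}

\begin{proof}
The group $\ov M$ acts freely by conjugation on the absolutely irreducible pairs in $M\times M$. By \eqref{e:rep},
no two elements of $\cT_i$ differ by a scalar.
\end{proof}

In the next lemma, and later, a bar over a vector space denotes extension of scalars to the algebraic closure $\ov\F$.

\begin{lemma}\label{l:cycle}
Suppose that $t_i$ cyclically permutes the summands of $0\ne Y=Y_1\oplus\dots\oplus Y_k\subseteq\ov V$, where $k\ge2$.
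Then either
\begin{itemize}
\item[(a)] $Y\subseteq\ov W_i$; or
\item[(b)] $\ov W_i\subseteq Y$, $\dim Y=k=e_i+1$, and $f_i=(x^k-1)/(x-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
As $k$ divides $o(t_i)$, it is prime to $p$. The multiset of eigenvalues of $t_i$ on $Y$ is invariant under
multiplication by $k$th roots of unity. If it does not contain $1$, then (a) holds. Otherwise $(x^k-1)/(x-1)$
divides the irreducible polynomial $f_i$, and so equals it. Then the eigenvalues on $Y$ are exactly the $k$th roots
of unity. They have equal multiplicities, and the roots of $f_i$ are simple, so (b) holds.
\end{proof}

\section{Alternating and symmetric groups}\label{s:alt}

\begin{lemma}\label{l:alt}
Let $d\ge6$, and let $V$ be the fully deleted permutation module for $S_\ell$, where $\ell=d+1$ or $d+2$. Then at
most one irreducible pair-class has a member with $H\le\{\pm1\}\times S_\ell$.
\end{lemma}

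\begin{proof}
Write $t_i=\pm g$, where $g\in S_\ell$ has cycle lengths $k_j$. These are prime to $p$, and $g$ has characteristic
polynomial $(x-1)^{d-\ell}\prod_j(x^{k_j}-1)$ on $V$.

Suppose that $t_i=-g\ne g$. Then $1$ is not an eigenvalue of $g$ on $V$, while $-1$ is a repeated one. So $g$ has
exactly two cycles, both of even length, and $\prod_j\bigl((x^{k_j}-1)/(x^2-1)\bigr)$ is irreducible. This forces the
lengths to be $2$ and $4$, contrary to $\ell\ge7$.

Hence $t_i=g$ and $f_i=\prod_j\bigl((x^{k_j}-1)/(x-1)\bigr)$, so $t_i$ is an $(e_i+1)$-cycle. If the two cycles are
disjoint, then they commute and $H$ preserves $U_1$. If they share two or more points, then together they move at most
$d$ points, and the $H$-invariant subspace $W_1+W_2$ has dimension less than $d$. So they share exactly one point,
and all such pairs are conjugate in $S_\ell$.
\end{proof}

\section{$\bC_1$: Subspace stabilizers}\label{s:c1}

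The criterion below underlies \cite[Section 5]{PSY}, and sharper forms of (i) are in \cite{GNPk}.

\begin{lemma}\label{l:c1}
The group $H$ is irreducible if and only if $V=W_1\oplus W_2$, $A\ne0$, $B\ne0$ and $1-AB$ is invertible. For
$X\ne\SL$ the last two conditions follow from the first two. Moreover:
\begin{itemize}
\item[(i)] if $X=\SL$, then $1-\Pred\ge q^D\nu\,\bigl(\Theta(e_2;q)-2q^{-e_1e_2}\bigr)$;
\item[(ii)] if $X\ne\SL$, then $1-\Pred\ge1-\frac{3}{2Q}-\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:basic}(i), an $H$-invariant subspace contains $W_1+W_2$, or lies in $U_1\cap U_2$, or equals
$W_1=U_2$, or equals $W_2=U_1$. Conversely all such subspaces are invariant. When $V=W_1\oplus W_2$, formula
\eqref{e:glue} shows that $W_2=U_1$ means $A=0$, that $W_1=U_2$ means $B=0$, and that $U_1\cap U_2\cong\ker(1-AB)$.
For $X\ne\SL$, the map $B$ is the adjoint of $A$ and $U_1\cap U_2=(W_1+W_2)^\perp$. This proves the criterion.

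(i) Fix $A$, of rank $k\le e_2$. As $B$ varies, $AB$ restricts to a uniformly distributed endomorphism of the image
of $A$. So $1-AB$ is invertible for a proportion $\Theta(k;q)\ge\Theta(e_2;q)$ of the maps $B$. Now discard the gluings
with $A=0$ or $B=0$ and apply Lemma~\ref{l:glue}(i).

(ii) The $W_i$ are independent uniformly distributed non-degenerate subspaces of fixed isometry types and
complementary dimensions $e_i\ge2$, these being even in the orthogonal case. Glasby, Ihringer and Mattheus
\cite[Theorem 1.1]{GIM} proved that such subspaces meet trivially with probability at least $1-3/(2Q)$. The gluing
$A=0$ has probability at most $\nu$.
\end{proof}

\section{$\bC_2$: Stabilizers of direct sum decompositions}

\begin{lemma}\label{l:c2}
If $H$ is irreducible and imprimitive, then the blocks have dimension $1$. Moreover $m_2\le e_1e_2(Q-1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:cycle}, the sum of the blocks in a non-trivial cycle of $t_i$ contains $W_i$ and has dimension $e_i$
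or $e_i+1$, which is less than $d$. So $t_i$ has at most one non-trivial cycle on blocks, and by
Lemma~\ref{l:basic}(i) it fixes the other blocks pointwise. As $H$ is transitive on blocks, both elements have a
non-trivial cycle, and the two cycles overlap and cover all the blocks. Their dimensions therefore add up to more than
$d$. So case (b) of Lemma~\ref{l:cycle} holds for at least one $i$, the blocks have dimension $1$, and the cycles
share one or two blocks.

In case (a) the polynomial $f_i$ is a binomial, so $f_1,f_2$ determine both cycle lengths. Up to relabelling, the pair
of cycles is unique if they share one block. If they share two, it is determined by the distances from one shared block
to the other along the two cycles, giving at most $e_1e_2$ possibilities. The cycles form a connected graph with $d$
vertices and at most $d+2$ edges. Up to rescaling the basis, the non-zero matrix entries are determined by their
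products around the two cycles, which $f_1,f_2$ prescribe, and around at most one further circuit.
\end{proof}

\section{$\bC_3$: Stabilizers of extension fields}

\begin{lemma}\label{l:c3}
We have $m_3=0$ and $b_0\le\sum_s sq^{-D(1-1/s)}$, the sum being over the primes $s$ that divide both $e_1$ and $e_2$.
\end{lemma}

\begin{proof}
Let $H$ normalise a field $L\subseteq\mathrm{End}(V)$ of prime degree $s$ over $\F$. If $t_i$ acted non-trivially on
$L$, it would cyclically permute the $s$ eigenspaces of $L$ on $\ov V$. This contradicts Lemma~\ref{l:cycle}, as
$d\ge e_i+2$. So $H$ centralises $L$ and is not absolutely irreducible. Thus $m_3=0$.

If $H$ is irreducible but not absolutely irreducible, then it centralises such a field $L$. The field preserves $U_i$
and $W_i$, and acts on $W_i$ as the subfield of $E_i$ of degree $s$. Hence $s$ divides $e_i$, and $A,B$ are linear over
$L$ for one of the $s$ identifications of these two subfields. Each identification allows at most $q^{D/s}$ gluings.
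\end{proof}

\section{$\bC_4$ and $\bC_7$: Stabilizers of tensor decompositions}

\begin{lemma}\label{l:tensor}
Let $d\ge5$. Then $t_2$ does not preserve a decomposition $\ov V=V_1\otimes\dots\otimes V_k$ with $k\ge2$ and all
$\dim V_j\ge2$, even if it may permute the factors. In particular $m_4=m_7=0$.
\end{lemma}

\begin{proof}
The eigenvalue $1$ of $t_2$ has multiplicity $e_1\ge d/2$. Suppose first that $t_2$ is intransitive on the factors.
Then $t_2=g\otimes g'$, with $g,g'$ diagonalisable of size at least $2$. If $g$ had a repeated eigenvalue, then $g'$
would be scalar by \eqref{e:rep}, and every eigenvalue of $t_2$ would be repeated. So $g$, and likewise $g'$, has
distinct eigenvalues. This gives $e_1\le\sqrt d<d/2$, a contradiction.

Otherwise we may identify the factors, of dimension $a$ say, so that $t_2$ maps $v_1\otimes\dots\otimes v_k$ to
$gv_k\otimes v_1\otimes\dots\otimes v_{k-1}$. Here $g$ is diagonalisable because $t_2^k=g^{\otimes k}$. An eigenbasis
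of $g$ yields $d=a^k$ independent lines permuted by $t_2$, exactly $a$ of which are fixed. As $d>4$, we have $a^k-a>k$,
so there are at least two non-trivial cycles. Their spans are independent, so case (b) of Lemma~\ref{l:cycle} holds for
none of them. Hence they all lie in $\ov W_2$, and $e_1\le a<d/2$, again a contradiction.
\end{proof}

\section{$\bC_5$: Stabilizers of subfields}

\begin{lemma}\label{l:c5}
We have $m_5\le\sum_sN_X(q^{1/s})$, the sum being over the primes $s\nmid e_1e_2$ such that $q$ is an $s$th power, with
$s$ odd if $X\ne\SL$.
\end{lemma}

\begin{proof}
Let $H\le\F^*\GL_d(\F_0)$, where $\F$ has prime degree $s$ over $\F_0$. Write $t_i=\mu g$ with $g\in\GL_d(\F_0)$. Then
$\mu^{-1}$ is the unique repeated eigenvalue of $g$, so it lies in $\F_0$. Thus $H\le\GL_d(\F_0)$ and $f_i\in\F_0[x]$.
Since $f_i$ is irreducible over $\F$, we have $s\nmid e_i$. In particular $s$ is odd if $X=\Sp$ or $\SO^\eps$. If $X=\SU$
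and $s=2$, then the set of roots of $f_i$ is closed under $\lambda\mapsto\lambda^{q}$ and $\lambda\mapsto\lambda^{-q}$,
hence under inversion. This is impossible as $e_i$ is odd.

Taking invariant forms commutes with extension of scalars, so $H$ lies in a copy of $X_d(q^{1/s})$. Now apply
Lemmas~\ref{l:basic}(iii) and~\ref{l:glue}(ii) to that group.
\end{proof}

\section{$\bC_6$: Normalizers of symplectic-type groups}

Here $d=r^k$ for a prime $r\ne p$, and $M$ normalises an absolutely irreducible $r$-group $R$. The quotient
$R_0=R/Z(R)$ is a symplectic space of order $d^2$, and $\ov M\le R_0.\Sp_{2k}(r)$. In particular
\begin{equation}\label{e:c6}
|\ov M|\le d^{\,2\log_2d+3}.
\end{equation}

\begin{lemma}\label{l:c6}
If $e_1=e_2=n\ge3$, then $m_6=0$.
\end{lemma}

\begin{proof}
Suppose that $t_1\in M\in\bC_6$. Then $r=2$, and by Lemma~\ref{l:ppd} some power $u$ of $t_1$ is a stingray element of
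degree $n$ and of prime order at least $5$. Its centraliser in $\mathrm{End}(V)$ has dimension $n^2+n$. Coset
representatives for $R_0$ form a basis of $\mathrm{End}(V)$, on which $u$ acts monomially. So $u$ has at least $n^2+n$
orbits on $R_0$. However $[R_0,u]$ is non-zero and non-degenerate, and has dimension at least $4$ since
$|\Sp_2(2)|=6$. So $u$ has at most $d^2/16$ fixed points on $R_0$, and at most
$\frac1{16}d^2+\frac15\cdot\frac{15}{16}d^2=n^2$ orbits, a contradiction.
\end{proof}

\section{$\bC_8$: Classical subgroups}

By our choice of $\Omega$, this class arises only for $X=\SL$.

\begin{lemma}\label{l:c8}
If $e_1,e_2$ are even, then $m_8\le3N_{\Sp}(q)$. If they are odd and $q$ is a square, then $m_8\le N_{\SU}(q^{1/2})$.
Otherwise $m_8=0$.
\end{lemma}

\begin{proof}
Suppose that $t_i$ multiplies a non-degenerate form by $\mu$. Its multiset of eigenvalues is then invariant under
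$\lambda\mapsto\mu/\lambda$, or $\lambda\mapsto\mu/\lambda^{\sqrt q}$ for a hermitian form. By \eqref{e:rep}, $\mu=1$.
So $H$ lies in a symplectic, orthogonal or unitary group, and the $e_i$ have the corresponding parity. Apply
Lemma~\ref{l:glue}(ii) to $\Sp_d(q)$ and $\SO_d^\pm(q)$, or to $\SU_d(q^{1/2})$.
\end{proof}

\section{$\bC_9$: Nearly simple subgroups}\label{s:c9}

Let $d\ge5$ and $M\in\bC_9$. The last term $S$ of the derived series of $M$ is quasisimple and absolutely irreducible.
It is not realisable over a proper subfield and is not a classical group on $V$. The $S$-module $V$ is self-dual only if
$X=\Sp$ or $\SO^\eps$. Call $M$ \emph{natural} if $S$ is an alternating group on its fully deleted permutation module.
By Lemma~\ref{l:alt}, natural subgroups contribute at most $2$ to $m_9$. We use the following results.

\begin{itemize}
\item[(F1)] \cite[Theorem 1.1]{Hasa} The group $H\Omega$ has fewer than $h=2d^{5.2}+d\log_2\log_2Q$ conjugacy classes of
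maximal subgroups not containing $\Omega$. Allowing for both signs when $X=\Sp$ and $q$ is even, there are fewer than $2h$
classes of subgroups $M$ to consider.
\item[(F2)] Let $M$ be non-natural. Then $|\ov M|<Q^{3d}$ \cite{Lie}. If $d>10$, then each eigenspace of a non-scalar
element of $M$ has codimension greater than $\max\{2,\sqrt d/2\}$ \cite[Theorem 7.1]{GS}.
\item[(F3)] \cite[Theorem 1.2 and Lemma 3.1]{GNPZ} Suppose that $M$ contains a stingray element of degree $d/2$ and prime
order $r$. Then either $M$ is natural, or $d=8$, $r=5$, $q$ is odd and $S=2.\Omega_8^+(2)$.
\item[(F4)] If $S$ is not of Lie type in characteristic $p$, then $|\ov M|$ is bounded in terms of $d$
\cite[Section 5.3]{KL}, and $|\ov M|<10^{12}$ when $d=12$ \cite[Chapter 8]{BHR}. If $d=12$, $Q=2$ and $M$ is not natural,
then $S$ is $\mathrm{PSL}_2(25)$ or $\mathrm{PSL}_3(3)$ \cite[Proposition 3.2]{GNPZ}.
\item[(F5)] \cite{TZ} Let $\phi$ be a non-trivial irreducible representation on $\ov V$ of a simply connected simple
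algebraic group. If $\phi(s)$ has at most one repeated eigenvalue for some non-central, non-regular semisimple element $s$,
then the image of $\phi$ is $\SL(\ov V)$, $\Sp(\ov V)$ or $\SO(\ov V)$.
\end{itemize}

\begin{lemma}\label{l:defchar}
Suppose that $t_2\in M$ and that $S$ is of Lie type in characteristic $p$. Then $X=\Sp$ or $\SO^\eps$, $d\ge26$, $e_2\ge4$
and $|\ov M|\le24q^{28}$.
\end{lemma}

\begin{proof}
Put $t=t_2$. We use Steinberg's theorems \cite{St} (see also \cite[Section 5.4]{KL}) and the lists of small modules in
\cite{Lub}. We have $S=\phi(\bS^\sigma)$, where $\bS$ is a simply connected simple algebraic group of rank $\ell$, $\sigma$
is a Steinberg endomorphism, and $\phi$ is an irreducible representation on $\ov V$. The $S$-module $\ov V$ has a
factorisation as a tensor product of distinct Frobenius twists of non-trivial restricted modules. Call $p$ \emph{special} if
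it is the ratio of two squared root lengths. In that case we split each factor further, into the parts supported on the short
and on the long simple roots \cite[Section 11]{St}.

The factorisation is unique, so conjugation by $t$ permutes the isomorphism types of the factors. By Schur's lemma $t$
preserves the tensor decomposition, and by Lemma~\ref{l:tensor} there is only one factor. Hence, modulo inner-diagonal
automorphisms, every element of $M$ acts as a symmetry of the Dynkin diagram fixing the highest weight. Let $k\le3$ be the
order of the symmetry induced by $t$. Then $t^k$ is a scalar multiple of $\phi(s)$, for a semisimple $s\in\bS$ with
$\sigma(s)\in sZ(\bS)$.

\smallskip\noindent\emph{Step 1: $\phi(\bS)$ is not $\SL(\ov V)$, $\Sp(\ov V)$ or $\SO(\ov V)$.}
Otherwise, as $S$ is not classical on $V$, we have $d=8$ and $\bS=D_4$, and the twist $\sigma$ moves the highest weight. So
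$k=1$, and $\phi\sigma$ is a Frobenius twist of one of the other two $8$-dimensional representations. Up to a scalar,
$\phi(s)$ has eigenvalues $\alpha^{\pm1},\beta^{\pm1},1,1,1,1$. In the other two representations its eigenvalues are
therefore $(\alpha\beta)^{\pm1/2},(\alpha/\beta)^{\pm1/2}$, each twice, up to a scalar. But
$\phi(\sigma(s))=\pm\phi(s)$ has a simple eigenvalue, a contradiction.

\smallskip\noindent\emph{Step 2: the case $k>1$.}
A module whose highest weight is fixed by a non-trivial diagram symmetry is self-dual, so $X=\Sp$ or $\SO^\eps$. If $k=3$,
then $\bS=D_4$ and $d\ge26$, so $e_2\ge4$ by (F2). As there is a single tensor factor, $S$ has type $D_4(q)$ or ${}^3D_4(q)$,
and $|\ov M|\le24q^{28}$. This is the conclusion of the lemma.

Let $k=2$. Since $\lambda_2^{q^{e_2/2}}=\lambda_2^{-1}$, the element $\lambda_2^2$ has degree $e_2$ over $\F$ unless
$\lambda_2^2=-1$. In the latter case $e_2=2$, so $d\le10$ by (F2). By Step~1 this leaves only the $8$-dimensional adjoint
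module of $A_2$. There the inner involution $t^2$ has two $4$-dimensional eigenspaces, contrary to $e_2=2$. So for $k\le2$ the
element $u=t^k$ is a stingray element of degree $e_2$. By (F5) and Step~1, $s$ is regular.

\smallskip\noindent\emph{Step 3: $s$ cannot be regular.}
Replacing $\bS$ and $s$ by their images under an isogeny, we may assume that $\ov V$ is restricted, and that its highest weight
is supported on the short simple roots if $p$ is special. Then $\ov V$ is irreducible for the Lie algebra of $\bS$, and for
special $p$ it is irreducible for the ideal generated by the short root vectors \cite[Section 11]{St}. So the common kernel of
the positive root vectors (the short ones, if $p$ is special) is the highest weight line. These root vectors lie in the
subalgebra generated by the $\ell$ simple root vectors, except that for $G_2$ with $p=2$ one more root vector is needed.

The root vector for a root $\alpha$ maps $\ov U_2$ into the eigenspace of $u$ with eigenvalue $\alpha(s)\ne1$, which has
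dimension at most $1$. Hence $e_1=\dim U_2\le\ell+1$, or $e_1\le4$ in the exceptional case. In the exceptional case $d\le8$, so
$d=6$. The eigenvalues of $\phi(s)$ then have the form $\alpha^{\pm1},\beta^{\pm1},(\alpha\beta)^{\pm1}$, which excludes
$e_1=4$. Thus always $d\le2e_1\le2\ell+2$.

The modules with $5\le d\le2\ell+2$ not excluded by Step~1 have $d=2\ell+2\in\{6,8,10\}$; they occur for $A_2$, $G_2$, $B_3$,
$C_3$ and $A_4$. So $e_1=e_2\in\{3,4,5\}$, and Lemma~\ref{l:ppd} and (F3) give a contradiction.
\end{proof}

\begin{lemma}\label{l:c9}
If $e_1=e_2=n\ge3$, then $m_9/N<0.025$.
\end{lemma}

\begin{proof}
Here $N>2600$. Suppose first that $t_1$ is ppd. By (F3), either $m_9\le2$, or $d=8$, $q$ is odd and we must also consider
$S=2.\Omega_8^+(2)$. In that case $M$ is unique up to conjugacy in $\GL(V)$ and has index at most $2$ in the Weyl group $W$ of
type $E_8$, acting on the root lattice modulo $p$. By Lemma~\ref{l:ppd} and (F3), each $o(t_i)$ is divisible by $5$. As $o(t_i)$
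is prime to $p$, the element $t_i$ also fixes a $4$-space in the real reflection representation. So it lies in a parabolic
subgroup of rank $4$, and must be a $5$-cycle in one of type $A_4$. These elements form one $W$-class, with centraliser
containing $\{\pm1\}\times Z_5\times S_5$. Lemma~\ref{l:count} gives at most $(|W|/1200)^2/(|W|/4)<1936$ pair-classes, while
$N\ge3^{16}/100>4\cdot10^5$.

Now suppose that $t_1$ is not ppd. By Lemma~\ref{l:ppd}, either $n=6$ or $n\ge10$, and $n\ge15$ if $X=\SU$.

Let $n\ge10$. Then $h<0.7q^{2.4n}$, so $m_9\le2+1.4q^{2.4n}Q^{6n}$ by (F1), (F2) and Lemma~\ref{l:count}. For $X=\SL$ we have
$N\ge q^{18n}$, for $X=\SU$ we have $N\ge q^{28n}$, and otherwise $N>0.94q^{9n}$. In each case $m_9/N<0.024$.

Let $n=6$. If $q=2$, then $o(t_1)$ is divisible by $7$ or $9$. The automorphism groups of $\mathrm{PSL}_2(25)$ and
$\mathrm{PSL}_3(3)$ have no such elements, so $m_9\le2$ by (F4). If $q\ge3$ and $X=\SL$, then $h<q^{13}$, so $m_9\le q^{49}$ by (F2),
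while $N\ge q^{60}$. In the remaining cases $o(t_1)$ divides $q^3+1$ but not $q+1$. Every prime divisor of $q^2-q+1$ other than
$3$ is primitive, so $q\equiv2\pmod3$ and $q\ge5$. Then $h<q^9$, and $|\ov M|<10^{12}<q^{18}$ by Lemma~\ref{l:defchar} and (F4).
Hence $m_9\le2q^{27}$. As $N>0.98q^{30}$, we obtain $m_9/N<0.017$.
\end{proof}

\section{Groups of dimension four}\label{s:four}

Here $e_1=e_2=2$. The eigenvalues of $t_i$ are $\lambda_i^{\pm1},1,1$, and $o(t_i)$ is a divisor of $q+1$ greater than $2$.

\subsection{Symplectic groups}

We have $\nu=1/(q^2(q^2+1))$, so each absolutely irreducible pair-class has probability $(q+1)^2\nu>q^{-2}$.

\begin{lemma}\label{l:sp4even}
If $G=\Sp_4(q)$ with $q$ even, then $\Pg>1/4$.
\end{lemma}

\begin{proof}
We find $q^2/4$ pair-classes that generate $\Omega_4^-(q)\cong\SL_2(q^2)$. This group acts on $\ov V$ as the tensor product of its
natural module and the twist of that module by $y\mapsto y^q$. Let $\mu_i^2=\lambda_i$, so that $\mu_i^{q+1}=1$. For $c\in\F_{q^2}$ put
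\[
g_1=\begin{pmatrix}\mu_1&1\\0&\mu_1^{-1}\end{pmatrix},\qquad g_2=\begin{pmatrix}\mu_2&0\\c&\mu_2^{-1}\end{pmatrix}.
\]
Then $g_i$ acts on $V$ as an element of $\cT_i$, and $\theta=\mathrm{tr}(g_1g_2)$ takes every value in $\F_{q^2}$ as $c$ varies.
Choose $\theta$ outside all proper subfields; there are at least $q^2/2$ choices. If $g_1,g_2$ had a common eigenvector over $\ov\F$,
then $\theta$ would lie in $\F_q$. So $\langle g_1,g_2\rangle$ lies in no Borel subgroup, in no dihedral subgroup (the $g_i$ have odd
order), and in no subfield subgroup. By Dickson's theorem \cite[II.8.27]{Hu} it is $\SL_2(q^2)$.

The normaliser of this group in $\GL(V)$ induces on it only $\SL_2(q^2).2$, the extension by $y\mapsto y^q$. Hence the pair-class
determines $\{\theta,\theta^q\}$, and we obtain at least $q^2/4$ pair-classes.
\end{proof}

\begin{lemma}\label{l:sp4odd}
If $G=\Sp_4(q)$ with $q$ odd, then $\Pg>1/5$.
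\end{lemma}

\begin{proof}
In symplectic bases $AB=\det A$, so the admissible gluings are the $q^4-q^3+q$ maps with $\det A\ne1$. By Lemmas~\ref{l:c1}
and~\ref{l:c3}, all but at most $2q^2+1$ of them are absolutely irreducible. Dividing by $(q+1)^2$ and rounding up, we find at least
$q^2-3q+3$ absolutely irreducible pair-classes.

The maximal subgroups $M$ are listed in \cite[Tables 8.12 and 8.13]{BHR}. Those in $\bC_2$ have blocks of dimension $2$, so
$m_2=m_3=0$. By Lemma~\ref{l:c5}, $m_5\le2q^{2/3}\le q$ if $q\ge27$, and $m_5=0$ otherwise. The remaining subgroups $M$ are as
follows, with at most one $\GL(V)$-class in each item. We use the $5$-dimensional module $V_5$ of
$\mathrm{PSp}_4(q)\cong\Omega_5(q)$, on which $t_i$ has characteristic polynomial $(x-1)f_i^2$. The stabilizers of subspaces of $V_5$
are reducible on $V$, or imprimitive with blocks of dimension $2$, or normalise a quadratic extension of $\F$. So an absolutely
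irreducible pair is irreducible on $V_5$.

\smallskip\noindent(1) \emph{$\ov M=2^4.A_5$ or $2^4.S_5$, acting on $V_5$ by signed permutations.}
The polynomial $(x-1)f_i^2$ is then a product of separable binomials $x^k\pm1$, one for each cycle. The only possibility is
$(x-1)(x^2+1)^2$. The four transpositions of $t_1$ and $t_2$ must connect the five coordinates, so they form a path, with edges
belonging alternately to $t_1$ and $t_2$. The signs can be normalised along this path. So the pair is unique up to conjugacy in
$\SO_5(q)\cong\mathrm{PGSp}_4(q)$, and we get at most one pair-class.

\smallskip\noindent(2) \emph{$\ov M=A_6$ or $S_6$ with $q\ge5$ and $q\ne7$, or $\ov M=A_7$ with $q=7$.}
Here $V_5$ is a fully deleted permutation module, possibly tensored with the sign character. A permutation of at most seven points with
a repeated eigenvalue other than $\pm1$ is a product of two $3$-cycles. So $f_i=x^2+x+1$, which excludes $q=7$, and
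$|M\cap\cT_i|\le40$. Lemma~\ref{l:count} gives at most $40^2/360$ pair-classes, hence at most four.

\smallskip\noindent(3) \emph{$M=\SL_2(q)$ with $q\ge7$, acting on the symmetric cube of its natural module.}
The eigenvalues of $t_i$ have the form $\mu^{\pm1},\mu^{\pm3}$, so $t_i$ has order $3$. An absolutely irreducible pair of elements of
order $3$ in $\SL_2(q)$ is determined up to $\GL_2(q)$-conjugacy by the trace of their product. So we get at most $q$ pair-classes.

\smallskip
The number of generating pair-classes is therefore at least $2$ for $q=3$, at least $8$ for $q=5$, and at least $q^2-5q-2$ for $q\ge7$.
In each case it exceeds $q^2/5$.
\end{proof}

\subsection{Linear groups}

\begin{lemma}\label{l:sl4}
If $G=\SL_4(q)$ with $q\ge3$, then $\Pg>1/8$.
\end{lemma}

\begin{proof}
Here $N=(q-1)q^8/(q^2-1)^2\ge(q-1)q^4$. Lemmas~\ref{l:c2}, \ref{l:c3} and~\ref{l:c8} give $b_0+(m_2+m_3+m_8)/N\le3(q+1)q^{-4}$. This is
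less than $0.15$, and less than $0.03$ if $q\ge5$. By Lemma~\ref{l:c5}, $m_5=0$ unless $q\ge8$, in which case
$m_5/N\le2q^{-8/3}\log_2q<0.03$.

By \cite[Tables 8.8 and 8.9]{BHR}, the other maximal subgroups occur only for prime $q$, and each forms one $\GL(V)$-class. They have
$\ov M=2^4.A_6$ for $q\equiv5\pmod8$, $\ov M=2^4.S_6$ for $q\equiv1\pmod8$, $\ov M=A_7$ for $q\equiv1,2,4\pmod7$, and
$\ov M=\mathrm{PSU}_4(2)$ for $q\equiv1\pmod6$. We bound $m=m_6+m_9$ by Lemma~\ref{l:count}.
\begin{itemize}
\item If $q=5$, then $t_i$ maps to one of the $80$ elements of order $3$ in $A_6$. So $m\le1280^2/5760<285$, while $N\ge2500$.
\item If $q=7$, then $t_i$ maps to one of the $2^{12}$ unipotent elements of $\mathrm{PSU}_4(2)$. So $m\le2^{24}/25920<648$, while
$N\ge14406$.
\item If $q\ge11$, then $m\le11520+2520+25920$, while $N\ge146410$.
\end{itemize}
So $m/N<0.28$, and $m=0$ for $q\le4$. Thus $b<0.34$ for all $q\ge3$. As $\Theta(2;q)\ge16/27$, Lemmas~\ref{l:glue}(iii)
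and~\ref{l:c1}(i) and \eqref{e:basic} give $\Pg\ge\frac{16}{27}\bigl(\frac{16}{27}-\frac2{81}-0.34\bigr)>\frac18$.
\end{proof}

\begin{lemma}\label{l:sl42}
If $G=\SL_4(2)$, then $\Pg=9/140$.
\end{lemma}

\begin{proof}
Here $\nu=1/560$. There are $1,9,6$ maps $A$ of rank $0,1,2$. By the proof of Lemma~\ref{l:c1}, the number of irreducible gluings is
$16(1+9\cdot\frac12+6\cdot\frac38)-31=93$. Exactly $12$ of them are not absolutely irreducible: for each of the two identifications of
$E_1$ with $E_2\cong\F_4$, there are six pairs $A,B\in\F_4^*$ with $AB\ne1$. So there are $81/9=9$ absolutely irreducible pair-classes,
each of probability $9/560$.

Identify $G$ with $A_8$. The class $\cT_1=\cT_2$ has size $1120$, so it consists of the products of two disjoint $3$-cycles. The
irreducible maximal subgroups are $A_7$, $\Sp_4(2)$ and $\Gamma\mathrm L_2(4)$, the stabilizers of sets of size $1$, $2$ and $3$
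\cite{Atlas}. The last contains no absolutely irreducible pair, by Lemma~\ref{l:c3}. The second accounts for exactly one pair-class, by
Lemma~\ref{l:sp4even} and because $N_{\Sp}(2)=16/9<2$. A proper subgroup of $A_7$ either stabilizes a set of size $2$ or $3$, or lies in
a subgroup $\GL_3(2)$ and hence in a parabolic subgroup $\mathrm{AGL}_3(2)$ of $G$. It remains to count the pairs that generate $A_7$.

There are $280$ elements of cycle type $3^21$ in $A_7$. Fix $t_1=(123)(456)$. Of the $240$ such elements that move $7$, exactly $24$
generate an intransitive group with $t_1$, namely those having $\{1,2,3\}$ or $\{4,5,6\}$ as an orbit. So there are $280\cdot216=60480$
transitive pairs, and each generates $7{:}3$, $\GL_3(2)$ or $A_7$. In the first two groups every element of order $3$ has type $3^21$.
Each of the $120$ subgroups $7{:}3$ has $14\cdot12=168$ generating pairs of such elements. Each of the $30$ subgroups $\GL_3(2)$ has
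\[
56^2-28\cdot4-14\cdot48-8\cdot168=1008,
\]
where we have removed the pairs generating $Z_3$, $A_4$ and $7{:}3$. Hence $60480-20160-30240=10080$ pairs generate $A_7$. As $A_7$ is
self-normalising in $G$, they form $10080/2520=4$ pair-classes.

This leaves $9-1-4=4$ generating pair-classes, and $\Pg=4\cdot9/560=9/140$.
\end{proof}

\section{Proofs of Theorems~\ref{t:const} and~\ref{t:error}}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:const}]
The case $n=2$ is Section~\ref{s:four}, so let $n\ge3$. Then $N$ is at least
\[
(q-1)q^{2n^2-2n},\qquad\tfrac{64}{81}(q+1)q^{2n^2-2n},\qquad\tfrac{16}{25}q^{n^2-n}
\]
for $X=\SL$, for $X=\SU$, and for $X=\Sp,\SO^\eps$ (where $n\ge4$), respectively. The lemmas now give the bounds in
Table~\ref{tab:b}, and $m_3=m_4=m_6=m_7=0$. Hence $b<0.042$.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l}\hline
term&upper bound&Lemma\\ \hline
$b_0$&$2\cdot2^{-8}<0.008$&\ref{l:c3}\\
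$m_2/N$&$25\cdot2^{-12}<0.007$&\ref{l:c2}\\
$m_5/N$&$2q^{-6}\log_2q<0.001$ if $q\ge4$, and $0$ otherwise&\ref{l:c5}\\
$m_8/N$&$3\cdot2^{-12}<0.001$&\ref{l:c8}\\
$m_9/N$&$0.025$&\ref{l:c9}\\ \hline
\end{tabular}
\caption{Contributions to $b$ when $e_1=e_2\ge3$.}\label{tab:b}
\end{table}

We combine \eqref{e:basic} with Lemmas~\ref{l:glue}(iii) and~\ref{l:c1}. For $X=\SL$ we get
$\Pg\ge0.288\,(0.288-2^{-8}-0.042)>0.069$. For $X\ne\SL$ we have $D\ge16$, and we get
$\Pg\ge\frac14-4\cdot2^{-16}-4\cdot0.042>0.08$. Both bounds exceed $9/140=0.0642\ldots$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:error}]
All implied constants are absolute. By \eqref{e:basic} it suffices to show that $b_0=O(q^{-\gamma})$ and that each
$m_i=O(q^{\kappa-\gamma})$. Note that $\kappa\ge\max\{5,3d/2-4\}$, that $\kappa\ge13$ if $X=\SU$, and that $\kappa-\gamma\ge\kappa/3$.

Lemma~\ref{l:c3} gives $b_0\le2q^{-D/2}+e_2q^{-2D/3}$, where the first term is absent if $X=\SU$. So $b_0=O(q^{-\gamma})$. In
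Lemma~\ref{l:c5} there are at most $\log_2q$ terms, each $O(q^{\kappa/s})$. So $m_5=O(q^{\kappa/2})$ if $X=\SL$, and
$m_5=O(q^{\kappa/3})$ otherwise. Lemma~\ref{l:c8} gives $m_8=O(q^{\kappa/2})$ for $X=\SL$. We have $m_3=m_4=m_7=0$. Both $m_2$ and $m_6$
are $O(q^{\kappa/3})$: for $m_2$ use Lemma~\ref{l:c2}, and for $m_6$ use \eqref{e:c6}, (F1) and Lemma~\ref{l:count}.

It remains to consider non-natural $M\in\bC_9$ containing $t_2$. If $d>10$, then $e_2>\sqrt d/2$ by (F2), so $\kappa>d^{3/2}/4-d/2$. Also
$m_9\le2+2hQ^{3d}=q^{O(d)}$. Hence $m_9\le q^{\kappa/3}$ once $d$ exceeds an absolute constant $d_0$.

Let $d\le d_0$. By (F1) and (F4), the subgroups not of Lie type in characteristic $p$ contribute $O(\log q)$ pair-classes. By
Lemma~\ref{l:defchar}, the others contribute $O(q^{28}\log q)$, and they occur only when
$\kappa-\gamma\ge(e_1e_2-d)/2\ge(3d-16)/2\ge31$. This proves the upper bound.

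For sharpness, fix $X,e_1,e_2$. In case (a) put $s=2$, and in case (b) put $s=3$. Let $q=q_0^s$ with $q_0\to\infty$, and choose stingray
elements of degrees $e_1,e_2$ in $X_d(q_0)$. They remain stingray elements in $G$, because $s\nmid e_1e_2$. By Lemmas~\ref{l:glue},
\ref{l:c1} and~\ref{l:c3}, the group $X_d(q_0)$ has $\gg q_0^\kappa$ absolutely irreducible pair-classes. These stay distinct over $\F$, by
the Noether--Deuring theorem. Each is bad in $G$ and has probability $\gg q^{-\kappa}$. So $\Pb\gg q^{-\kappa(1-1/s)}=q^{-\gamma}$.

In case (c), each field $E_i'$ contains $\F_{q^2}$, and the form on $E_i$ is the trace of an invariant form over $\F_{q^2}$. By
Lemmas~\ref{l:glue} and~\ref{l:c1}, whose proofs also apply to $\SO_4^\eps$, there are $\gg q^{e_1e_2/2}$ admissible gluings with $A\ne0$
for $X_{d/2}(q^2)$ when $q$ is large. Each is an admissible gluing for $G$ that is irreducible but not absolutely irreducible. Hence
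$\Pb\gg\nu q^{e_1e_2/2}\gg q^{-\gamma}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:finite}]
For $d=4$ use Theorem~\ref{t:const}. For $d\ge5$, both $\nu$ and $\Pb$ tend to $0$ as $|G|\to\infty$, since $\gamma>d-3$. By
Lemma~\ref{l:c1}, $1-\Pred$ is at least $0.288\,(0.288-2^{-5})>0.07$ if $X=\SL$, and at least $\frac14-\nu$ otherwise.
\end{proof}

\end{document}
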